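\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Remarks}{Remarks}

\title[]{A short construction of rotating patches with a hole for the surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Renault's theorem on the bifurcation from annuli of doubly connected rotating patches with analytic boundaries for the inviscid surface quasi-geostrophic equation. The boundary values of the stream function are written as a convergent power series in a weighted Wiener algebra, which settles all the regularity questions at once.
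\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the surface quasi-geostrophic (SQG) equation
\begin{equation}\label{sqg}
\left\lbrace
\begin{array}{l}
\partial_t\theta+u\cdot\nabla\theta=0,\quad (t,x)\in\R_+\times\R^2,\\
u=-\nabla^\perp\psi,
\end{array}\right.
\qquad
\psi(t,x)=\frac1{2\pi}\int_{\R^2}\frac{\theta(t,y)}{|x-y|}\,dy,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\psi=(-\Delta)^{-\frac12}\theta$ is the stream function. It is the case $\alpha=1$ of the family $\psi=(-\Delta)^{-1+\frac\alpha2}\theta$, in which $\alpha=0$ gives the Euler equations. A bounded domain $D\subset\R^2\simeq\C$ is called a rotating patch, or V-state, with angular velocity $\Omega$ if the characteristic function of $e^{i\Omega t}D$ is a weak solution. It is $m$-fold if $e^{2i\pi/m}D=D$.

For the Euler equations, Burbea \cite{Bur} obtained $m$-fold V-states by bifurcation from the disc, and doubly connected ones were found in \cite{HHMV}. For $\alpha\in(0,1)$ the corresponding results are due to Hassainia and Hmidi \cite{HH} and to de la Hoz, Hassainia and Hmidi \cite{HHH}. At $\alpha=1$ the linearized problem loses an additional logarithm of a derivative. Castro, C\'ordoba and G\'omez-Serrano \cite{CCG1,CCG2} built this loss into their function spaces and constructed simply connected V-states with analytic boundary. Using spaces of the same kind, Renault \cite{Ren} proved the bifurcation from the annulus $\mathbb A_b=\{b<|z|<1\}$ for \eqref{sqg}. Among later works, G\'omez-Serrano \cite{GS} found analytic stationary patches with a hole for $\alpha\in(0,2)$, and Hmidi, Xue and Xue \cite{HXX} developed a general theory of doubly connected V-states, under an integrability assumption which excludes the kernel of \eqref{sqg}.

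Our purpose is to give a short and self-contained proof of Renault's theorem. For $b\in(0,1)$ and $n\geq1$ we set, with $J_n$ the Bessel function of the first kind,
\[
S_n\triangleq\frac2\pi\sum_{l=1}^{n-1}\frac1{2l+1},\qquad
\Lambda_n\triangleq\frac1b\int_0^{+\infty}J_n(bt)J_n(t)\,dt,\qquad
\Delta_n\triangleq\Big(\Big(1+\frac1b\Big)S_n-(1+b^2)\Lambda_1\Big)^2-4b^2\Lambda_n^2 .
\]

\begin{theorem}\label{main}
Let $b\in(0,1)$. There is a smallest integer $N\geq 1$ such that
\begin{equation}\label{threshold}
\Big(1+\frac1b\Big)S_N>(1+b^2)\Lambda_1+2b\Lambda_N,
\end{equation}
and $N\geq2$. For every $m\geq N$ we have $\Delta_m>0$, and an analytic curve of $m$-fold doubly connected V-states of \eqref{sqg} bifurcates from $\mathbb A_b$ at each of the two angular velocities
\[
\Omega_m^\pm=\frac12\Big[\Big(1-\frac1b\Big)S_m+(1-b^2)\Lambda_1\Big]\pm\frac12\sqrt{\Delta_m}.
\]
More precisely, for each sign and each $\sigma>0$ there is a real-analytic map $\xi\mapsto(\Omega(\xi),f^\xi)$, defined for small $\xi\in\R$, with $\Omega(0)=\Omega_m^\pm$, such that
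\[
\big\{\rho e^{i\eta}:\ b\,e^{f_2^\xi(\eta)}<\rho<e^{f_1^\xi(\eta)}\big\}
\]
is a V-state with angular velocity $\Omega(\xi)$. The functions $f_1^\xi,f_2^\xi$ are real on $\R$, even, $\frac{2\pi}m$-periodic and holomorphic in $|\textnormal{Im}\,\eta|<\sigma$, and $f^\xi=\xi\,v\cos m\eta+O(\xi^2)$ for a vector $v\in\R^2$ with nonzero components.
\end{theorem}

\begin{Remarks}
\leavevmode
\begin{itemize}
\item The threshold $N$ and the velocities $\Omega_m^\pm$ are exactly those of \cite{Ren}. For small $\xi\neq0$ both boundaries are analytic curves and neither is a circle.
\item The dependence on $\xi$ is analytic in the norm of the space $X$ of Subsection \ref{spaces}. In \cite{Ren} the nonlinear functional is shown to be of class $C^1$, and analyticity refers to the boundaries.
\end{itemize}
\end{Remarks}

Let us describe the proof. Most of \cite{Ren} is devoted to differentiating singular contour integrals in analytic Sobolev spaces, and to computing their linearization through contiguous relations for hypergeometric functions. We avoid both steps by not differentiating the stream function along the boundary. In logarithmic polar coordinates its boundary values are given, up to elementary terms, by integrals of the form
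\[
\int K\big(s,f_k(\eta+s)-f_j(\eta)\big)\,ds,
\]
which contain no derivative of $f$. Cauchy's estimates show that the integrand is a power series in a difference quotient of $f$, with coefficients bounded uniformly in $s$. In a Wiener algebra, each term of the series is controlled by the Leibniz rule and by the identity $\frac1\pi\int_0^\pi\min(n,\pi/s)\,ds=1+\log n$, with no use of cancellation in $s$. Hence the functional is analytic, and its linearization is read off from the first term. The absence of resonances then follows from one inequality, without any study of the roots $\Omega_n^\pm$ as functions of $n$.

Several ingredients are borrowed. The constancy of the relative stream function on the boundary is a classical formulation of the problem, see for instance \cite{HMW,GPSY}, and its tangential derivative in polar coordinates is the starting point of \cite{HXX}. The logarithmic weight and the use of functions holomorphic in a strip come from \cite{CCG1,CCG2}. Expanding a contour equation in difference quotients and summing in the Wiener algebra is a method from the Muskat problem \cite{CCGS,GGPS}, and similar expansions appear for generalized SQG fronts in \cite{CGI}. The last step is the argument of Crandall and Rabinowitz \cite{CR}. What is new here is the way these ideas are combined in Sections \ref{boundary} and \ref{regularity}. No result of \cite{Ren} is used.

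The following notation is in force throughout.
\begin{itemize}
\item $b_1=1$ and $b_2=b$. The indices $j,k$ belong to $\{1,2\}$, and $d_{jk}(s)\triangleq|b_j-b_ke^{is}|\leq 2$.
\item $\fint g(s)\,ds\triangleq\frac1{2\pi}\int_{-\pi}^{\pi}g(s)\,ds$.
\item The letter $C$ stands for positive constants which depend only on $b$, $m$ and $\sigma$.
\end{itemize}

\section{Boundary equations}\label{boundary}
Let $D=D_1\setminus\overline{D_2}$, where $D_1,D_2$ are smooth bounded simply connected domains and $\overline{D_2}\subset D_1$. The relative stream function is
\[
\Psi(x)\triangleq\frac\Omega2|x|^2+\psi_1(x)-\psi_2(x),\qquad \psi_k(x)\triangleq\frac1{2\pi}\int_{D_k}\frac{dy}{|x-y|}.
\]

\begin{lemma}\label{weak}
If $\Psi$ is constant on $\partial D_1$ and constant on $\partial D_2$, then $D$ is a V-state with angular velocity $\Omega$.
\end{lemma}

\begin{proof}
The function $\Psi$ is continuous, and it belongs to $H^1_{\rm loc}$ because $\nabla(-\Delta)^{-\frac12}$ is bounded on $L^2$. Let $D_t=e^{i\Omega t}D$ and $\varphi\in C_c^\infty(\R^2)$. We must show that $\frac{d}{dt}\int_{D_t}\varphi=\int_{D_t}u\cdot\nabla\varphi$, and by rotation invariance we may take $t=0$. The left-hand side is then $\int_D\Omega x^\perp\cdot\nabla\varphi$. Since $\Omega x^\perp-u=\nabla^\perp\Psi$, the difference of the two sides is
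\[
\int_D\nabla^\perp\Psi\cdot\nabla\varphi\,dx=-\int_D\textnormal{div}\,(\Psi\nabla^\perp\varphi)\,dx=-\int_{\partial D}\Psi\,\nabla^\perp\varphi\cdot\nu\,d\ell ,
\]
with $\nu$ the outer normal. This vanishes, because the flux of $\nabla^\perp\varphi$ through a closed curve is zero.
\end{proof}

\begin{remark}
The same condition gives the contour dynamics equations. If $z_1,z_2$ are regular counterclockwise parametrizations of $\partial D_1,\partial D_2$, then
\[
\frac{d}{d\eta}\Psi(z_j(\eta))=\Omega\,\textnormal{Re}\big(z_j(\eta)\overline{z_j'(\eta)}\big)-\sum_{k}(-1)^{k-1}\fint\frac{\textnormal{Im}\big(z_k'(s)\overline{z_j'(\eta)}\big)}{|z_k(s)-z_j(\eta)|}\,ds .
\]
To see this, replace $|x-y|$ by $(|x-y|^2+\varepsilon^2)^{\frac12}$, apply Green's formula and let $\varepsilon\to0$; the integrands stay bounded. For the parametrizations given by the exterior conformal maps, the right-hand side is the functional of \cite[Section 2]{Ren}. Our V-states therefore solve the equations of that paper.
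\end{remark}

From now on $\partial D_j$ is the curve
\[
z_j(\eta)=b_je^{f_j(\eta)+i\eta},
\]
where $f=(f_1,f_2)$ is a small pair of real periodic functions. To evaluate $\psi_k$ at $x=z_j(\eta)$ we write $y=b_ke^{f_j(\eta)+t+i(\eta+s)}$. Then $dy=b_k^2e^{2f_j(\eta)+2t}\,dt\,ds$ and $|x-y|=e^{f_j(\eta)}|b_j-b_ke^{t+is}|$, and $y\in D_k$ means that $t<f_k(\eta+s)-f_j(\eta)$. Cutting the integral at $t=0$ we obtain
\[
\psi_k(z_j(\eta))=e^{f_j(\eta)}\big(c_{jk}+\mathcal N_{jk}(f)(\eta)\big),
\]
where
\begin{equation}\label{Njk}
\mathcal N_{jk}(f)(\eta)\triangleq\fint\int_0^{f_k(\eta+s)-f_j(\eta)}\frac{b_k^2e^{2t}}{|b_j-b_ke^{t+is}|}\,dt\,ds
\end{equation}
and
\begin{equation}\label{cjk}
c_{jk}\triangleq\frac1{2\pi}\int_{|y|<b_k}\frac{dy}{|y-b_j|}=b_k\fint\frac{b_k-b_j\cos s}{d_{jk}(s)}\,ds .
\end{equation}
The last equality is the divergence theorem for the bounded field $\frac{y-b_j}{|y-b_j|}$, whose divergence is $\frac1{|y-b_j|}$. Thus $\Psi\circ z_j$ equals
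\begin{equation}\label{Fj}
F_j(\Omega,f)\triangleq\frac\Omega2\,b_j^2e^{2f_j}+e^{f_j}\sum_k(-1)^{k-1}\big(c_{jk}+\mathcal N_{jk}(f)\big).
\end{equation}
By Lemma \ref{weak} it is enough to solve
\[
G(\Omega,f)=0,\qquad\text{where}\quad G=(G_1,G_2),\quad G_j\triangleq F_j-\fint F_j\,d\eta .
\]
For $f=0$ the functions $F_j$ are constant, so $G(\Omega,0)=0$ for all $\Omega$.

\section{Tools}
We recall here the implicit function theorem, introduce the function spaces and evaluate the two integrals which make up the spectrum.

\subsection{Implicit function theorem}
We use the standard notion of analytic map between real Banach spaces \cite[Chapter 4]{BT}. If $T_p$ is $p$-linear and $\|T_p\|\leq C^p$ for $p\geq1$, then $f\mapsto\sum_pT_p(f,\dots,f)$ is analytic near $0$, with differential $T_1$ at $0$. Compositions of analytic maps are analytic, and so are the product and the exponential of a Banach algebra.

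\begin{theorem}[{\cite[Section 4.5]{BT}}]\label{IFT}
Let $E,Y$ be Banach spaces and let $H$ be an analytic map from a neighborhood of $(0,e_0)\in\R\times E$ to $Y$. Assume that $H(0,e_0)=0$ and that $\partial_eH(0,e_0):E\to Y$ is an isomorphism. Then there is an analytic map $\xi\mapsto e(\xi)$, defined near $0$, such that $e(0)=e_0$ and $H(\xi,e(\xi))=0$.
\end{theorem}

\subsection{Function spaces}\label{spaces}
Fix $\sigma>0$ and $m\geq1$. For $g(\eta)=\sum_{n\in\Z}g_ne^{in\eta}$ we set
\[
\|g\|_0\triangleq\sum_{n\in\Z}e^{\sigma|n|}|g_n|,\qquad \|g\|_1\triangleq\|g\|_0+\|g'\|_0 .
\]
Both norms are translation invariant. The first one dominates $\|g\|_{L^\infty}$, and it is submultiplicative since $e^{\sigma|n+n'|}\leq e^{\sigma|n|}e^{\sigma|n'|}$. The Leibniz rule then gives
\begin{equation}\label{leibniz}
\|g^1\cdots g^p\|_1\leq\sum_{l=1}^p\|g^l\|_1\prod_{l'\neq l}\|g^{l'}\|_0 ,
\end{equation}
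as well as $\|gh\|_1\leq\|g\|_1\|h\|_1$. Hence the real-valued functions with $\|g\|_1<\infty$ form a Banach algebra $W$. Its elements extend holomorphically to $|\textnormal{Im}\,\eta|<\sigma$.

Let $X$ and $Y$ be the Banach spaces of pairs
\[
f(\eta)=\sum_{n\in m\N^\star}a_n\cos n\eta,\qquad a_n\in\R^2,
\]
defined respectively by the norms
\[
\|f\|_X\triangleq\sum_n n(1+\log n)\,e^{\sigma n}|a_n|,\qquad \|f\|_Y\triangleq\sum_n n\,e^{\sigma n}|a_n| .
\]
Up to an equivalent norm, $Y$ is the closed subspace of $W\times W$ made of even, $\frac{2\pi}m$-periodic pairs with zero mean, and $X\hookrightarrow Y$.

For given $j,k$ and $0<|s|\leq\pi$ we introduce the difference quotient
\[
Q_sf\triangleq\frac{f_k(\cdot+s)-f_j}{d_{jk}(s)} .
\]
It is linear in $f\in X$ and, as an element of $W$, continuous in $s\neq0$.

\begin{lemma}\label{quotient}
There is a constant $C_0$ such that, for all $f\in X$,
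\[
\sup_{s}\|Q_sf\|_0\leq C_0\|f\|_X\qquad\text{and}\qquad\fint\|Q_sf\|_1\,ds\leq C_0\|f\|_X .
\]
\end{lemma}

\begin{proof}
If $j\neq k$, both bounds follow from $d_{jk}\geq1-b$. If $j=k$, then $Q_s$ multiplies the Fourier coefficients of $f_j$ of orders $\pm n$ by numbers of modulus
\[
\frac{|e^{ins}-1|}{b_j|e^{is}-1|}\leq\frac1b\min\Big(n,\frac\pi{|s|}\Big).
\]
The minimum is at most $n$, which gives the first bound. Its average in $s$ is $1+\log n$, which gives the second.
\end{proof}

\subsection{Two integrals}

\begin{lemma}\label{integrals}
For $n\geq1$,
\[
\fint\frac{\cos s-\cos ns}{|1-e^{is}|}\,ds=S_n,\qquad\fint\frac{\cos ns}{|1-be^{is}|}\,ds=b\Lambda_n .
\]
The sequence $(S_n)$ is strictly increasing, with $S_n\sim\frac1\pi\log n$, and $(\Lambda_n)$ is positive and decreasing.
\end{lemma}

\begin{proof}
For $0<s<2\pi$ we have $\cos ls-\cos(l+1)s=|1-e^{is}|\sin(l+\frac12)s$, and the mean of $\sin(l+\frac12)s$ over this interval is $\frac2{\pi(2l+1)}$. Summing over $1\leq l\leq n-1$ gives the first formula. The properties of $S_n$ are clear.

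Next, write $(1-z)^{-\frac12}=\sum_{l\geq0}\gamma_lz^l$. The coefficients $\gamma_l=\frac{(1/2)_l}{l!}$ are positive and decreasing. Multiplying the series at $z=be^{is}$ and at $z=be^{-is}$, we find
\[
\fint\frac{\cos ns}{|1-be^{is}|}\,ds=\sum_{l\geq0}\gamma_l\gamma_{l+n}b^{2l+n},
\]
which is positive and decreasing in $n$. This sum is, term by term, the series $\gamma_nb^n\,{}_2F_1(\frac12,n+\frac12;n+1;b^2)$, which equals $\int_0^{+\infty}J_n(bt)J_n(t)\,dt$ by the Weber--Schafheitlin formula \cite[\S13.4]{Wat}.
\end{proof}

The Weber--Schafheitlin formula serves only to match the notation of Theorem \ref{main}; special functions play no other role.

\section{Regularity of the nonlinear functional}\label{regularity}
All the regularity that we need is contained in the next statement.

\begin{proposition}\label{analytic}
There is $r>0$ such that $G:\R\times\{f\in X:\|f\|_X<r\}\to Y$ is well defined and analytic. Moreover, each $\mathcal N_{jk}$ is analytic on this ball with values in $W$, vanishes at $0$, and satisfies
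\begin{equation}\label{DN}
D\mathcal N_{jk}(0)h=b_k^2\fint\frac{h_k(\cdot+s)-h_j}{d_{jk}(s)}\,ds .
\end{equation}
\end{proposition}

The proof rests on the fact that the kernel in \eqref{Njk} is no longer singular once $t$ is measured in units of $d_{jk}(s)$.

\begin{lemma}\label{kernel}
Let $0<|s|\leq\pi$ and $d=d_{jk}(s)$. For real $z$ with $|z|<\frac14$,
\begin{equation}\label{expansion}
\frac{b_k^2\,d\,e^{2dz}}{|b_j-b_ke^{dz+is}|}=\sum_{p\geq1}\kappa_p(s)z^{p-1},
\end{equation}
where the $\kappa_p$ are real and continuous in $s\neq0$, $\kappa_1=b_k^2$ and $|\kappa_p|\leq5\cdot4^{p-1}$.
\end{lemma}

\begin{proof}
We factor
\[
b_j-b_ke^{dz+is}=(b_j-b_ke^{is})\big(1-\beta E(z)\big),\qquad E(z)\triangleq\frac{e^{dz}-1}{d},\qquad \beta\triangleq\frac{b_ke^{is}\,d}{b_j-b_ke^{is}},
\]
and note that $|\beta|=b_k\leq1$. Since $d\leq2$, for complex $|z|\leq\frac14$ we have
\[
|E(z)|\leq\frac{e^{d/4}-1}d\leq\frac{\sqrt e-1}2<\frac13 .
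\]
With principal square roots, the function
\[
b_k^2\,e^{2dz}\big(1-\beta E(z)\big)^{-\frac12}\big(1-\overline\beta E(z)\big)^{-\frac12}
\]
is therefore holomorphic near the disc $|z|\leq\frac14$ and bounded on it by $\frac32e<5$. It depends continuously on $s\neq0$, equals $b_k^2$ at $z=0$, and agrees with the left-hand side of \eqref{expansion} for real $z$. The lemma follows from Cauchy's formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{analytic}]
Choose $r\leq\frac1{8C_0}$ so small that $be^{f_2}<e^{f_1}$ whenever $\|f\|_X<r$. For such $f$, Lemma \ref{quotient} gives $|Q_sf(\eta)|\leq\frac18$ for all $s$ and $\eta$. We put $t=d_{jk}(s)z$ in \eqref{Njk}, so that $z$ runs from $0$ to $Q_sf(\eta)$, and integrate the uniformly convergent series \eqref{expansion} term by term. This yields
\[
\mathcal N_{jk}(f)=\sum_{p\geq1}T_p(f,\dots,f),\qquad T_p(h^1,\dots,h^p)\triangleq\frac1p\fint\kappa_p(s)\,Q_sh^1\cdots Q_sh^p\,ds .
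\]
By \eqref{leibniz} and Lemmas \ref{quotient} and \ref{kernel},
\[
\|T_p(h^1,\dots,h^p)\|_1\leq\frac{5\cdot4^{p-1}}p\sum_{l=1}^p\fint\|Q_sh^l\|_1\,ds\ \prod_{l'\neq l}\sup_s\|Q_sh^{l'}\|_0\leq5\cdot4^{p-1}C_0^p\prod_{l=1}^p\|h^l\|_X .
\]
Hence $\mathcal N_{jk}$ is analytic on the ball with values in $W$, and its differential at $0$ is $T_1$, which is \eqref{DN}.

As $W$ is a Banach algebra, \eqref{Fj} shows that $F_j$ is analytic with values in $W$. Finally, for $f\in X$ the domain $D$ is invariant under $x\mapsto\overline x$ and $x\mapsto e^{2i\pi/m}x$, and so is $\Psi$. Thus $F_j=\Psi\circ z_j$ is even and $\frac{2\pi}m$-periodic, and $G$ takes its values in $Y$.
\end{proof}

\section{Study of the linearized operator}
We now compute $L_\Omega\triangleq\partial_fG(\Omega,0)$, find the modes on which it degenerates, and conclude. It is convenient to set
\[
A_n\triangleq S_n-b^2\Lambda_1,\qquad B_n\triangleq\Lambda_1-\frac{S_n}b ,
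\]
so that
\begin{equation}\label{AB}
\Delta_n=(A_n-B_n)^2-4b^2\Lambda_n^2,\qquad 2\Omega_n^\pm=A_n+B_n\pm\sqrt{\Delta_n}.
\end{equation}

\subsection{Linearized operator}

\begin{proposition}\label{matrix}
For $a=(a_1,a_2)\in\R^2$ and $n\in m\N^\star$ we have $L_\Omega(a\cos n\eta)=M_n(\Omega)\,a\cos n\eta$, where
\[
M_n(\Omega)\triangleq\begin{pmatrix}\Omega-A_n&-b^3\Lambda_n\\ b\Lambda_n&b^2(\Omega-B_n)\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
From \eqref{Fj}, \eqref{cjk} and \eqref{DN},
\[
\partial_fF_j(\Omega,0)h=\Omega b_j^2h_j+\sum_k(-1)^{k-1}\,b_k\fint\frac{b_kh_k(\cdot+s)-b_jh_j\cos s}{d_{jk}(s)}\,ds .
\]
Take $h=a\cos n\eta$. Since $d_{jk}$ is even, we may replace $\cos n(\eta+s)$ by $\cos n\eta\cos ns$ under the integral. We have $d_{jj}=b_j|1-e^{is}|$ and $d_{12}=d_{21}=|1-be^{is}|$, so Lemma \ref{integrals} gives
\[
b_k\fint\frac{b_ka_k\cos ns-b_ja_j\cos s}{d_{jk}(s)}\,ds=
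\begin{cases}-b_jS_na_j,&k=j,\\ b\,b_k\,(b_k\Lambda_na_k-b_j\Lambda_1a_j),&k\neq j.\end{cases}
\]
The two components of $\partial_fF(\Omega,0)h$ are thus $\cos n\eta$ times
\[
\Omega a_1-S_na_1-b^2(b\Lambda_na_2-\Lambda_1a_1)\qquad\text{and}\qquad\Omega b^2a_2+b(\Lambda_na_1-b\Lambda_1a_2)+bS_na_2 .
\]
They have zero mean, and the result follows.
\end{proof}

\subsection{Absence of resonances}

\begin{proposition}\label{spectrum}
The integer $N$ of Theorem \ref{main} exists and $N\geq2$. Let $m\geq N$. Then $\Delta_m>0$ and, for $\Omega_\ast\in\{\Omega_m^\pm\}$, the following assertions hold.
\begin{itemize}
\item[(1)] $\det M_m(\Omega_\ast)=0$ and $B_m<\Omega_\ast<A_m$.
\item[(2)] For all $n>m$ the matrix $M_n(\Omega_\ast)$ is invertible, and $\|M_n(\Omega_\ast)^{-1}\|\leq C(1+\log n)^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{integrals}, $A_n$ increases strictly to $+\infty$, $B_n$ decreases strictly to $-\infty$, and $\Lambda_n>0$ decreases. So the sequence $A_n-B_n-2b\Lambda_n$ increases to $+\infty$, starting from the value $-(1+b)^2\Lambda_1<0$ at $n=1$. Condition \eqref{threshold} says that its $N$-th term is positive. Therefore $N$ exists, $N\geq2$, and for $m\geq N$ we have $A_m-B_m>2b\Lambda_m$. This gives $\Delta_m>0$ and $\sqrt{\Delta_m}<A_m-B_m$. Since
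\[
-b^{-2}\det M_n(\Omega)=(A_n-\Omega)(\Omega-B_n)-b^2\Lambda_n^2,
\]
assertion (1) follows from \eqref{AB}. For $n>m$ we then get
\[
(A_n-\Omega_\ast)(\Omega_\ast-B_n)>(A_m-\Omega_\ast)(\Omega_\ast-B_m)=b^2\Lambda_m^2\geq b^2\Lambda_n^2,
\]
so $M_n(\Omega_\ast)$ is invertible. The bound in (2) holds because $S_n^{-1}M_n(\Omega_\ast)\to\textnormal{diag}(-1,b)$ and $S_n\sim\frac1\pi\log n$ as $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $m\geq N$, $\sigma>0$ and $\Omega_\ast=\Omega_m^\pm$. By Proposition \ref{spectrum} (1), the vector
\[
v\triangleq\big(b^3\Lambda_m,\ \Omega_\ast-A_m\big)
\]
lies in the kernel of $M_m(\Omega_\ast)$ and has nonzero components. Let $h_0=v\cos m\eta$, and let $Z$ be the closed subspace of those $w\in X$ whose coefficient of $\cos m\eta$ has the form $(0,c)$. Following \cite{CR}, we divide out the trivial solutions and consider
\[
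H(\xi,\Omega,w)\triangleq\xi^{-1}G\big(\Omega,\xi(h_0+w)\big),\qquad(\xi,\Omega,w)\in\R\times\R\times Z .
\]
By Proposition \ref{analytic}, the map $G(\Omega,\xi(h_0+w))$ is analytic near $(0,\Omega_\ast,0)$. It vanishes for $\xi=0$, so every term of its power series contains the factor $\xi$. Hence $H$ is analytic near $(0,\Omega_\ast,0)$, and
\[
H(0,\Omega,w)=L_\Omega(h_0+w).
\]
In particular $H(0,\Omega_\ast,0)=0$, and the differential of $H$ with respect to $(\Omega,w)$ at this point is
\[
(\mu,w)\in\R\times Z\longmapsto\mu\,\textnormal{diag}(1,b^2)\,v\cos m\eta+L_{\Omega_\ast}w\in Y .
\]
This operator acts separately on each frequency. On the frequency $m$ the unknown is $(\mu,c)$ and the matrix is
\[
\begin{pmatrix}b^3\Lambda_m&-b^3\Lambda_m\\ b^2(\Omega_\ast-A_m)&b^2(\Omega_\ast-B_m)\end{pmatrix},
\]
with determinant $b^5\Lambda_m(2\Omega_\ast-A_m-B_m)=\pm b^5\Lambda_m\sqrt{\Delta_m}\neq0$. On the frequencies $n=2m,3m,\dots$ the matrix is $M_n(\Omega_\ast)$. By Proposition \ref{spectrum} (2), its inverse gains the factor $1+\log n$, which is exactly the ratio between the weights of $X$ and $Y$. The differential is therefore an isomorphism from $\R\times Z$ onto $Y$.

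Theorem \ref{IFT} now provides an analytic map $\xi\mapsto(\Omega(\xi),w(\xi))$, equal to $(\Omega_\ast,0)$ at $\xi=0$, along which $H$ vanishes. Then
\[
f^\xi\triangleq\xi\big(h_0+w(\xi)\big)=\xi\,v\cos m\eta+O(\xi^2)
\]
solves $G(\Omega(\xi),f^\xi)=0$. Since $f^\xi\in X$, its components are even, $\frac{2\pi}m$-periodic and holomorphic in $|\textnormal{Im}\,\eta|<\sigma$. By Lemma \ref{weak}, the corresponding domain is a V-state with angular velocity $\Omega(\xi)$. This completes the proof. \qed

\end{document}
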